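\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\ZZ{{\mathbb{Z}}} \def\QQ{{\mathbb{Q}}} \def\RR{{\mathbb{R}}}
\def\CC{{\mathbb{C}}} \def\TT{{\mathbb{T}}} \def\DD{{\mathbb{D}}}
\def\cB{{\mathcal{B}}} \def\cP{{\mathcal{P}}} \def\cN{{\mathcal{N}}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
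\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{dfn}[subsubsection]{Definition}

\title{Pontryagin classes and symplectic triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that if the rational Pontryagin class $p_k$ of a symplectic
manifold does not vanish, then each of its symplectic triangulations
contains a coisotropic simplex of codimension $k$. In particular, $\CP^n$
has no symplectic triangulation in general position for $n\geq 4$. We
determine all the rational polynomials in the Chern classes that force such
simplices to exist. A related argument shows that a finite triangulation
supports only finitely many compactly supported piecewise linear
symplectic maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
A smooth triangulation of a symplectic manifold is called \emph{symplectic}
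if the symplectic form has constant coefficients on every simplex. Our main
theorem says that the topology of the manifold can force such a
triangulation to be highly degenerate.

\begin{theointro}\label{theo:main}
Let $(M,\omega)$ be a symplectic manifold and $k\geq1$. If
$p_k(M)\neq0$ in $H^{4k}(M;\QQ)$, then every symplectic triangulation of
$M$ contains a coisotropic simplex of codimension $k$.

More precisely, for every symplectic triangulation, the rational class
$p_k(M)$ restricts to zero on the complement of the union of the
coisotropic simplices of codimension $k$.
\end{theointro}

A triangulation is \emph{in general position} if $\omega$ has maximal rank
along every simplex. Every symplectic manifold has smooth triangulations in
general position, by the symplectic jiggling lemma of Bertelson and
Distexhe~\cite{BD}. Theorem~\ref{theo:main} shows that the symplectic
triangulation problem has a negative answer in this class.

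\begin{corintro}\label{cor:gp}
If $(M,\omega)$ has a symplectic triangulation in general position, or
merely one whose simplices of codimension $2$ are symplectic, then
$p_k(M)=0$ in rational cohomology for every $k\geq2$.
\end{corintro}

\begin{corintro}\label{cor:ex}
Whatever the symplectic form, there is no symplectic triangulation in
general position of
\begin{enumerate}
\item the projective space $\CP^n$, for $n\geq4$;
\item a product of two closed symplectic $4$-manifolds of nonzero signature.
\end{enumerate}
If $M$ is a closed connected symplectic manifold of dimension $4k\geq8$,
the same conclusion holds for $M$ or for its blow-up at one point.
\end{corintro}

Theorem~\ref{theo:main} is sharp, and it accounts for all the universal
relations between rational Chern classes. Recall that the Pontryagin
classes of a symplectic manifold are polynomials in its Chern classes.

\begin{theointro}\label{theo:sharp}
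Let $k\geq2$ and $P\in\QQ[c_1,c_2,\dots]$. The following are equivalent:
\begin{enumerate}
\item $P$ belongs to the ideal generated by $p_k,p_{k+1},\dots$;
\item $P$ vanishes on every symplectic manifold, compact or not, which has
a symplectic triangulation without coisotropic simplices of
codimension~$k$.
\end{enumerate}
\end{theointro}

Our last result is a rigidity theorem for maps, proved by similar means. It
requires no genericity assumption.

\begin{theointro}\label{theo:rigid}
Let $K$ be a finite simplicial complex of pure dimension $d$ in $\RR^d$.
There are only finitely many continuous maps $\RR^d\to\RR^d$ which are the
identity outside $|K|$ and are affine, of determinant $1$, on every
$d$-simplex of $K$. In particular, a piecewise linear symplectic isotopy
supported in $|K|$ and affine on the simplices of $K$ is constant.
\end{theointro}

\subsection{Some context on the triangulation problem}
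Whether symplectic manifolds have symplectic triangulations is a basic
question in Eliashberg's project of a piecewise linear symplectic topology
(cf.~\cite{BD}). It heads the list of open problems in Rollin's
paper~\cite{Ro}, where the case of $\CP^n$ is singled out. The earlier
results that we know of are constructions. Bertelson and Distexhe~\cite{BD}
triangulate volume forms, hence symplectic surfaces and their products, and
they approximate symplectic forms by piecewise constant ones.
Gratza~\cite{Gra} approximates Hamiltonian diffeomorphisms by piecewise
linear symplectic maps. Isotropic tori are approximated by polyhedral ones
in~\cite{JRT,Ro}. Jauberteau and Rollin~\cite{JR} ask whether the
difficulties of the subject reflect some rigidity, and they raise the
problem of the local structure of spaces of piecewise linear symplectic
maps, to which Theorem~\ref{theo:rigid} contributes.

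To our knowledge, Theorem~\ref{theo:main} is the first topological
constraint on the symplectic triangulations of a smooth symplectic
manifold. It does \emph{not} decide whether symplectic triangulations always
exist when degenerate simplices are allowed, and it gives no restriction in
dimension at most $6$. It does show that, from dimension $8$ on, no general
construction can stay in general position. For instance, a symplectic
triangulation of $\CP^n$ must contain a coisotropic simplex of codimension
$\lfloor n/2\rfloor$.

The proof goes as follows. At a point of a simplex $\tau$, the derivative of
the triangulation realizes the star of $\tau$ as a polyhedral cone, with
prescribed symplectic products between adjacent edges. As the point moves
along $\tau$, this cone flexes. Its complex positions form an algebraic
variety $X_\tau$. Deligne's theory of weights reduces the vanishing of
$p_k$ to that of certain mapping degrees, attached to small tori at infinity
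in $X_\tau$ for $\codim\tau=2k$. We compute these degrees by filling the link
of $\tau$ with the help of the Bruhat--Tits building of the symplectic
group. Only a coisotropic simplex of codimension $k$ can make the filling
reach dimension $k$ in the building, and cells of lower dimension contribute
nothing.

Several ideas are borrowed. The use of configuration spaces of links to
localize Pontryagin classes is due to Gabrielov, Gelfand and
Losik~\cite{GGL}. Valuations were applied to triangulations by
Monsky~\cite{Mo}, and to flexible polyhedra by Connelly, Sabitov and
Walz~\cite{CSW}. Our filling argument is inspired by Gaifullin's proof of the
bellows conjecture~\cite{Ga}, in which a complex attached to a valuation
collapses to half the ambient dimension. The degree that we compute is a
topological form of Suslin's characteristic class in Milnor
$K$-theory~\cite{Su}. In dimension $2$, a relation between area preserving
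piecewise linear maps and $K_2$ was found by Greenberg~\cite{Gre}.

\section{Background material}
We first fix the vocabulary and introduce the varieties $X_\tau$. Then we
recall what is needed about valuations, buildings and weights. Manifolds
have no boundary and cohomology has rational coefficients.

\subsection{Symplectic triangulations}
\subsubsection{Some basic definitions}
Let $K$ be a locally finite simplicial complex in a Euclidean space.
Simplices are closed, and $V_\rho$ denotes the vector space parallel to a
simplex $\rho$. A \emph{symplectic triangulation} of a symplectic manifold
$(M,\omega)$ of dimension $2n$ is a homeomorphism $h:|K|\to M$ such that,
for every simplex $\rho$, the map $h|_\rho$ is a smooth embedding and
$(h|_\rho)^*\omega$ is a constant form $\omega_\rho\in\Lambda^2V_\rho^*$.
This is the definition of~\cite{BD}. The proof of Theorem~\ref{theo:main}
only uses that $h|_\rho$ is of class $C^1$.

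The simplices of dimension $2n$ are called \emph{facets}. Let
$R_\rho\subset V_\rho$ be the kernel of $\omega_\rho$. Since $V_\rho$ is a
subspace of the symplectic space $V_\sigma$ for any facet
$\sigma\supset\rho$, we have
$$
\dim R_\rho\leq\codim\rho,\qquad \dim R_\rho\equiv\codim\rho \pmod 2 .
$$
The simplex $\rho$ is \emph{coisotropic} if $\dim R_\rho=\codim\rho$, and
\emph{symplectic} if $R_\rho=0$. A simplex containing a coisotropic simplex
is coisotropic. General position means that $\dim R_\rho\leq1$ for every
$\rho$.

\subsubsection{Links and dual cells}
The simplices containing $\tau$ are the joins $\tau*\eta$, where $\eta$ is
empty or is a simplex of the link $\lk\tau$. Since $|K|$ is a manifold,
$\lk\tau$ has the integral homology of a sphere of dimension
$\codim\tau-1$.

We write $b_\tau$ for the barycenter of $\tau$. The simplices of the
barycentric subdivision of $K$ correspond to chains
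$\tau_0\subsetneq\dots\subsetneq\tau_p$. Those with $\tau\subset\tau_0$ form
the \emph{dual cell} $D_\tau$. It is a cone with apex $b_\tau$ over the
subcomplex $\del D_\tau$ of chains with $\tau\subsetneq\tau_0$. The map
$b_{\tau*\eta}\mapsto b_\eta$ identifies $\del D_\tau$ with the barycentric
subdivision of $\lk\tau$.

\subsection{Realization varieties}
For a field $F\supset\CC$, the standard symplectic form on $F^{2n}$ is also
denoted by $\omega$.

\begin{dfn}
A realization of the star of $\tau$ over $F$ is a family $A$ of
$\RR$-linear maps $A_\rho:V_\rho\to F^{2n}$, indexed by the simplices
$\rho\supset\tau$ and compatible with restriction, such that
$\omega(A_\rho x,A_\rho y)=\omega_\rho(x,y)$ for all $x,y\in V_\rho$.
\end{dfn}

We usually omit the index of $A_\rho$. Each $A_\rho$ takes a basis of
$V_\rho$ to an $F$-linearly independent family, since this is true for
facets.

Let $X_\tau$ be the set of complex realizations of the star of $\tau$,
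modulo $\Sp_{2n}(\CC)$. Choose a facet $\sigma(\tau)\supset\tau$ and a
symplectic isomorphism $\iota_\tau:V_{\sigma(\tau)}\to\RR^{2n}$. Every orbit
has exactly one \emph{normalized} representative, for which
$A_{\sigma(\tau)}=\iota_\tau$. Thus $X_\tau$ is an affine algebraic variety,
possibly reducible and singular.

The standard representation of $\Sp_{2n}(\CC)$ defines a vector bundle
$E_\tau\to X_\tau$ of rank $2n$, which is trivialized by the normalization.
For $\rho\supset\tau$, the maps $A_\rho$ embed the constant bundle
$V_\rho\otimes\CC$ in $E_\tau$. There is also a restriction morphism
$X_\tau\to X_\rho$, written $A\mapsto A|_\rho$, which pulls $E_\rho$ back to
$E_\tau$.

For $x\in\tau$, the differentials $d_x(h|_\rho)$, read in a symplectic basis
of $T_{h(x)}M$, form a realization. We obtain continuous maps
\begin{equation}\label{eq:delta}
\delta_\tau:\tau\to X_\tau\quad\mbox{ with }\quad
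\delta_\tau^*E_\tau=(h^*TM\otimes\CC)|_\tau .
\end{equation}
These maps and identifications are compatible with the restriction
morphisms.

\subsubsection{The degree class}\label{sec:gamma}
Let $m=\codim\tau\geq2$. Fix a vertex $o$ of $\tau$ and a fundamental cycle
$Z$ of $\lk\tau$. For a normalized realization $A$ over $F$ and a vertex
$w\neq o$ of a simplex containing $\tau$, put
$$
e_w=A(w-o)\in F^{2n}.
$$
A bar denotes the class of a vector in the quotient
$F^{2n}/F\iota_\tau(V_\tau)$, which we identify with $F^m$ by a fixed real
basis. The vectors $\bar e_w$ attached to the vertices of a simplex of
$\lk\tau$ are linearly independent. Hence we have a map
$$
\ev:X_\tau\times|\lk\tau|\to\CC^m\setminus0,\qquad
\Big(A,\sum t_ww\Big)\mapsto\sum t_w\bar e_w .
$$
We define $\gamma_\tau\in H^m(X_\tau)$ as the class whose value on an
$m$-cycle $a$ is the degree of $\ev$ on the $(2m-1)$-cycle $a\times Z$.

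\subsection{Valuations and buildings}
\subsubsection{Meromorphic germs}\label{sec:val}
Let $F$ be the field of germs of meromorphic functions at $0\in\CC^m$. For a
nonzero convergent power series $f$, let $\nu(f)\in\ZZ^m$ be the
lexicographically smallest exponent occurring in $f$. This defines a
valuation $\nu$ of $F$, trivial on $\CC^*$, with residue field $\CC$. Its
valuation ring is denoted by $O$. Nonzero elements with pairwise distinct
valuations are linearly independent over $\CC$.

Giving the weight $N^{m-i}$ to the coordinate $z_i$ defines a discrete
valuation $\nu_N:F^*\to\ZZ$. For a fixed power series $f$ and large $N$, the
only monomial of lowest weight in $f$ is $z^{\nu(f)}$. Therefore, given
finitely many $f\in F^*$, the following hold for every large $N$:
\begin{itemize}
\item[(V1)] $\nu_N(f)\geq0$ if and only if $\nu(f)\geq0$;
\item[(V2)] for small $\epsilon>0$, the function $f$ is defined on the torus
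$|z_i|=\epsilon^{N^{m-i}}$, and $z^{-\nu(f)}f$ converges uniformly on this
torus to a nonzero constant as $\epsilon\to0$.
\end{itemize}

For a finite family $s$ of indeterminates, the \emph{Gauss extension} of
$\nu$ to $F(s)$ assigns to a polynomial the least valuation of its
coefficients. It is invariant under linear substitutions that are invertible
over $O$. Moreover, the valuation of a given nonzero polynomial is unchanged
when generic complex numbers are substituted for $s$. Both facts are seen by
dividing the polynomial by a coefficient of least valuation and reducing
modulo the maximal ideal of $O$.

\subsubsection{The symplectic building}
Let $\hat F$ be the completion of $F$ for some $\nu_N$, with valuation ring
$\hat O$ and uniformizer $t$. For an $\hat O$-lattice $L\subset\hat F^{2n}$,
let $L^\#$ be the dual lattice with respect to $\omega$. We call $L$ a
\emph{vertex lattice} if
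$$
tL^\#\subset L\subset L^\# .
$$
Its \emph{type} is the dimension of $L^\#/L$ over $\hat O/t\hat O$. The type
is even, since $t\omega$ induces a symplectic form on this quotient. Let
$\cB$ be the simplicial complex whose simplices are the chains of vertex
lattices under inclusion. It is the Bruhat--Tits building of
$\Sp_{2n}(\hat F)$, and we use its standard properties in the following form.

\begin{theo}[\cite{BT}; see \cite{AN,Gar} and {\cite[Chapter 11]{AB}}]
\label{theo:bt}
For every symplectic basis $(u_i,u_i^*)$ of $\hat F^{2n}$, the lattices
$$
L_x=\bigoplus_{i=1}^n\Big(t^{\lceil x_i\rceil}\hat Ou_i\oplus
t^{\lceil -x_i\rceil}\hat Ou_i^*\Big),\qquad x\in\tfrac12\ZZ^n,
$$
span a subcomplex of $\cB$, called an apartment. It is identified with
$\RR^n$, triangulated by the hyperplanes $2x_i\in\ZZ$ and
$x_i\pm x_j\in\ZZ$. Any two points of $\cB$ lie in a common apartment, and
$\cB$ has a $\mathrm{CAT}(0)$ metric for which the apartments are
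isometrically embedded.
\end{theo}

\subsection{Overview of the theory of weights}
By Deligne~\cite{D2,D3}, the cohomology of complex algebraic varieties, of
simplicial varieties and of pairs of these carries a natural increasing
\emph{weight filtration} $W$. It is compatible with the long exact sequences
of pairs and with the K\"unneth formula. The maps involved are strict for
$W$, so that passing to a graded piece $\Gr^W_j$ preserves exactness. We
also need the following facts from \cite[\S3.2]{D2} and
\cite[\S\S8.2, 8.3, 9.1]{D3}.
\begin{itemize}
\item[(W1)] For every variety $X$, the weights of $H^q(X)$ are at most $2q$.
\item[(W2)] Every variety $X$ has a proper hypercovering $X_\bullet$ by
smooth varieties, and the spectral sequence
$H^q(X_p)\Rightarrow H^{p+q}(X)$ is compatible with weights.
\item[(W3)] Let $X$ be the complement of a simple normal crossings divisor
in a smooth complete variety. The residues along the $m$-fold intersections
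of the components of the divisor define an injective map on
$\Gr^W_{2m}H^m(X)$. Up to a constant, they are the periods over the small
$m$-tori surrounding these intersections.
\item[(W4)] For the simplicial classifying space of $\GL_r(\CC)$, the group
$H^{2m}$ is pure of weight $2m$.
\end{itemize}

Let $\DD$ be the unit disc and $\DD^*=\DD\setminus0$. A \emph{meromorphic
torus} in an affine variety $X$ is a holomorphic map $f:(\DD^*)^m\to X$
whose coordinates extend meromorphically to $\DD^m$. Any product of circles
around the origin defines the same class $[f]\in H_m(X)$.

\begin{lemma}\label{lemma:tori}
If $\gamma\in H^m(X)$ vanishes on every meromorphic torus, then
$\gamma\in W_{2m-1}H^m(X)$.
\end{lemma}
\begin{proof}
Take a hypercovering as in (W2). The kernel of $H^m(X)\to H^m(X_0)$ is
filtered by subquotients of the groups $H^{m-p}(X_p)$ with $p\geq1$, so its
weights are at most $2m-2$. Hence this map is injective on $\Gr^W_{2m}$.
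Compactify $X_0$ by a simple normal crossings divisor. Regular functions on
$X_0$ are meromorphic along the divisor, so the tori of (W3) map to
meromorphic tori of $X$. Thus $\gamma$ vanishes in $\Gr^W_{2m}H^m(X_0)$, and
therefore in $\Gr^W_{2m}H^m(X)$.
\end{proof}

\section{Proofs}

\subsection{Proof of Corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:gp}]
A coisotropic simplex of codimension $k\geq2$ is contained in a simplex of
codimension $2$, which is then coisotropic and not symplectic. Under our
assumption there is no such simplex, and Theorem~\ref{theo:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
We apply Corollary~\ref{cor:gp}. If $x$ is the hyperplane class, then
$p_k(\CP^n)=\binom{n+1}{k}x^{2k}$, which is nonzero for $2k\leq n$. For a
product of two closed oriented $4$-manifolds, the Pontryagin number $p_2$ is
nine times the product of the signatures. Finally, the blow-up of $M$ is
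diffeomorphic to $M\#\overline{\CP}{}^{2k}$. Its Pontryagin number $p_k$
differs from that of $M$ by $\binom{2k+1}{k}$, so the two numbers cannot
both vanish.
\end{proof}

\subsection{Weight estimate for the degree class}
The heart of the paper is the next proposition.

\begin{prop}\label{prop:degree}
Let $\tau$ be a simplex of codimension $m=2k$ which is not contained in any
coisotropic simplex of codimension $k$. Then $\gamma_\tau$ vanishes on every
meromorphic torus of $X_\tau$. In particular,
$\gamma_\tau\in W_{2m-1}H^m(X_\tau)$.
\end{prop}

Fix a meromorphic torus $f$. Its germ at the origin is a normalized
realization $A$ over the field $F$ of \S\ref{sec:val}. Let $e_w$ be the
vectors of \S\ref{sec:gamma}. Choose $N$ so that (V1) holds for all the
nonzero products $\omega(e_w,e_{w'})$, whether or not $w$ and $w'$ are
adjacent, and let $\cB$ be the building associated with $\nu_N$.

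For $\rho\supset\tau$, let $\cB_\rho$ be the full subcomplex of $\cB$
spanned by the vertex lattices that contain $A(V_\rho)$. Notice that
$\cB_\rho\subset\cB_{\rho'}$ when $\rho'\subset\rho$.

\begin{lemma}\label{lemma:carrier}
The complex $\cB_\rho$ is contractible, and
$$
\dim\cB_\rho\leq\tfrac12(\codim\rho+\dim R_\rho).
$$
\end{lemma}
\begin{proof}
If $\sigma\supset\rho$ is a facet, then $A(V_\sigma)$ generates a self-dual
lattice, so $\cB_\rho$ is not empty. In the notation of
Theorem~\ref{theo:bt}, a vector $\sum(\alpha_iu_i+\beta_iu_i^*)$ belongs to
$L_x$ if and only if
$$
-\nu_N(\beta_i)\leq x_i\leq\nu_N(\alpha_i)\quad\mbox{ for every } i .
$$
A box with integral or infinite bounds is a convex subcomplex of the
apartment. Hence the intersection of $\cB_\rho$ with any apartment is such a
box, or is empty. It follows that $\cB_\rho$ is convex in $\cB$, and
therefore contractible.

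Write $V_\rho=S\oplus R_\rho$, so that $S$ is symplectic. The form $\omega$
is unimodular on $\hat OA(S)$. Thus every vertex $L$ of $\cB_\rho$ splits
orthogonally as $\hat OA(S)\oplus L'$, and its type is at most
$$
\operatorname{rank}L'=2n-\dim S=\codim\rho+\dim R_\rho .
$$
The type is even and increases strictly along a strictly decreasing chain of
vertex lattices. This gives the bound on the dimension.
\end{proof}

We now fill the fundamental cycle $Z$ of $\lk\tau$ inside the join
$(\lk\tau)*\cB$. The number of vertices of a simplex $\eta$ is denoted by
$|\eta|$. Thus $\tau*\eta$ has codimension $m-|\eta|$.

\begin{lemma}\label{lemma:fill}
We have $Z=\del C$, where $C$ is a finite integral combination of simplices
\begin{equation}\label{eq:simplex}
\eta*\{L_0,\dots,L_j\}
\end{equation}
such that $j<k$, $|\eta|=m-j$ and $\{L_0,\dots,L_j\}$ is a $j$-simplex of
$\cB_{\tau*\eta}$.
\end{lemma}
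\begin{proof}
We use augmented chain complexes, in which the empty simplex has degree
$-1$. For $0\leq j\leq k$, we construct cycles of the form
$$
Z_j=\sum_{|\eta|=m-j}\eta*\zeta_\eta ,
$$
where $\zeta_\eta$ is a $(j-1)$-chain of $\cB_{\tau*\eta}$. We start with
$Z_0=Z$. Suppose that $Z_j$ is given. The terms of $\del Z_j=0$ with $m-j$
vertices in $\lk\tau$ show that $\del\zeta_\eta=0$ for every $\eta$. By
Lemma~\ref{lemma:carrier}, we have $\zeta_\eta=\del\kappa_\eta$ for some
$j$-chain $\kappa_\eta$ of $\cB_{\tau*\eta}$. If $j<k$, put
$$
C_j=(-1)^{m-j}\sum_\eta\eta*\kappa_\eta,\qquad
Z_{j+1}=Z_j-\del C_j=(-1)^{m-j+1}\sum_\eta\del\eta*\kappa_\eta .
$$
The cycle $Z_{j+1}$ has the required form, because
$\cB_{\tau*\eta}\subset\cB_{\tau*\eta'}$ for $\eta'\subset\eta$.

For $j=k$, the simplex $\rho=\tau*\eta$ has codimension $k$ and is not
coisotropic. Hence $\dim R_\rho\leq k-2$, and Lemma~\ref{lemma:carrier}
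gives $\dim\cB_\rho\leq k-1$. The $k$-chain $\kappa_\eta$ is then zero, and
so is $\zeta_\eta$. Therefore $Z_k=0$ and $Z=\del(C_0+\dots+C_{k-1})$.
\end{proof}

Next we replace the lattices occurring in $C$ by vectors. From now on, we
use the valuation $\nu$ rather than $\nu_N$.

\begin{lemma}\label{lemma:vectors}
One can assign a vector $v_L\in F^{2n}$ to every lattice $L$ occurring in
$C$ so that, for each simplex \eqref{eq:simplex} of $C$, the $m+1$ vectors
$$
\bar e_w\quad(w\in\eta),\qquad\bar v_{L_0},\dots,\bar v_{L_j}
$$
of $F^m$ have the following properties:
\begin{enumerate}
\item any $m$ of them are linearly independent;
\item two coefficients of the nontrivial linear relation between them have
the same valuation $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $L\subset L^\#$, the vectors $e_w$ that belong to $L$ satisfy
$\nu_N(\omega(e_w,e_{w'}))\geq0$. By (V1), these products belong to $O$. Let
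$\Lambda_L\subset F^{2n}$ be the $O$-module generated by these vectors and
by the standard basis multiplied by a nonzero scalar of large valuation. Then
$\omega$ takes values in $O$ on $\Lambda_L$. This module is finitely
generated and torsion free over a valuation ring, so it is free of rank
$2n$. Choose a basis $(g_{L,\alpha})$ and put
$$
v_L=\sum_\alpha s_{L,\alpha}\,g_{L,\alpha},
$$
where the $s_{L,\alpha}$ are independent indeterminates.

It suffices to prove (1) and (2) over $F(s)$, for the Gauss extension of
$\nu$. Indeed, by Cramer's rule, both properties depend only on the
valuations of finitely many $m\times m$ determinants. These valuations are
preserved by a generic complex specialization of $s$.

Property (1) holds because the $\bar e_w$, for $w\in\eta$, are linearly
independent and the $\bar v_{L_i}$ are independent generic vectors. In
particular, the linear relation is unique up to a scalar, and none of its
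coefficients vanishes.

To prove (2), put $\rho=\tau*\eta$, which has codimension $j$. Write
$V_\rho=S\oplus R_\rho$ and let $(\epsilon_\alpha)$ be a basis of $S$. Each
$\Lambda_{L_i}$ contains $A(V_\rho)$, since $L_i$ is a vertex of $\cB_\rho$.
As $\omega$ is unimodular on $OA(S)$, we have
$$
\Lambda_{L_i}=OA(S)\oplus\big(\Lambda_{L_i}\cap A(S)^\perp\big).
$$
After a change of indeterminates that is invertible over $O$, we may
therefore write
$$
v_{L_i}=\sum_\alpha s'_{i,\alpha}A\epsilon_\alpha+v_i'' ,
$$
where $v_i''$ is orthogonal to $A(S)$ and is defined over the field $F''$
generated over $F$ by the indeterminates other than the $s'_{i,\alpha}$.

The $j+1$ vectors $v_i''$ are linearly dependent modulo the span of
$A(V_\rho)$. Hence there are $b_i\in F''$, not all zero, and
$u\in V_\rho\otimes F''$ such that $\sum b_iv_i''=Au$. The left-hand side is
orthogonal to $A(S)$, so that $u\in R_\rho\otimes F''$. Let $\ell_w$ be the
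coordinate forms of $V_\rho$ in the basis formed by the vectors $w-o$. The
linear relation in $F(s)^m$ is
$$
\sum_{i=0}^jb_i\bar v_{L_i}=\sum_{w\in\eta}a_w\bar e_w,\qquad
a_w=\ell_w(u)+\sum_{i,\alpha}b_i\,\ell_w(\epsilon_\alpha)\,s'_{i,\alpha}.
$$
The numbers $\ell_w(\epsilon_\alpha)$ are real. By definition of the Gauss
extension, $\nu(a_w)$ is thus equal to $\nu(\ell_w(u))$ or to one of the
$\nu(b_i)$.

If $\nu(a_w)=\nu(b_i)$ for some $w$ and $i$, we are done. Otherwise
$\nu(a_w)=\nu(\ell_w(u))$ for all $w\in\eta$. These $m-j$ elements
$\ell_w(u)$ are real linear combinations of the coordinates of $u$ in a
basis of $R_\rho$. Since
$$
\dim R_\rho\leq j<2k-j=m-j,
$$
they are linearly dependent over $\RR$. Hence two of them have the same
valuation, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
We apply (V2), with a larger integer $N$ if necessary. This provides a
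product of circles $\TT\subset(\DD^*)^m$ with the following properties:
\begin{itemize}
\item all the vectors $\bar e_w$ and $\bar v_L$ are defined on $\TT$;
\item for each simplex of $C$, any $m$ of its vectors are linearly
independent at every point of $\TT$;
\item for each simplex of $C$, the ratio of the two coefficients given by
Lemma~\ref{lemma:vectors} maps $\TT$ into a closed disc not containing $0$.
\end{itemize}
Let $Z'$ be an $(m-1)$-cycle made of faces of simplices of $C$. Linear
interpolation of the vectors attached to the vertices gives a map
$\TT\times|Z'|\to\CC^m\setminus0$. Its degree on $\TT\times Z'$, denoted by
$\deg Z'$, is additive in $Z'$. By definition, $\deg Z$ is the value of
$\gamma_\tau$ on $[f]$. Since $Z=\del C$, it is enough to show that
$\deg\del\Delta=0$ for each simplex $\Delta$ of $C$.

Let $u_0,\dots,u_m$ be the vectors of $\Delta$, with relation
$\sum\lambda_iu_i=0$. We number them so that $\lambda_0/\lambda_1$ is the
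ratio considered above. Multiplying $u_0$ by $e^{i\theta}$ defines a
homotopy of maps $\TT\times\del\Delta\to\CC^m\setminus0$. So we may assume
that $\lambda_0/\lambda_1$ has negative real part on $\TT$. Then no convex
combination of the $u_i$ vanishes at any point of $\TT$, since its
coefficients would be proportional to the $\lambda_i$. The map therefore
extends to $\TT\times\Delta\to\CC^m\setminus0$, and its degree is zero.

The last assertion of the proposition follows from Lemma~\ref{lemma:tori}.
\end{proof}

\subsection{Localization of the Chern class}
Let $\cP$ be a finite set of simplices of $K$ which is \emph{upward closed},
meaning that $\rho\in\cP$ whenever $\rho\supset\tau$ and $\tau\in\cP$. Put
$D=\bigcup_{\tau\in\cP}D_\tau$ and
$$
Y=\Big(\coprod_{\tau\in\cP}X_\tau\times D_\tau\Big)\Big/\sim,
$$
where $(A,y)\in X_\tau\times D_\tau$ is identified with $(A|_\rho,y)$ whenever
$\tau\subset\rho$ and $y\in D_\rho$. This space is the geometric realization
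of the simplicial variety given in degree $p$ by
$$
\coprod_{\tau_0\subset\dots\subset\tau_p,\ \tau_i\in\cP}X_{\tau_0}.
$$
The bundles $E_\tau$ glue to a vector bundle $E\to Y$. For
$\tau\subset\rho$, the trivializations of $E_\tau$ and $E_\rho$ differ by a
regular map $X_\tau\to\Sp_{2n}(\CC)$. These maps form a cocycle, so $E$ is
classified by a morphism of simplicial varieties to the classifying space of
$\GL_{2n}(\CC)$.

Let $D^j\subset D$ and $Y^j\subset Y$ be the subspaces obtained by keeping
only the simplices $\tau\in\cP$ of codimension at most $j$. Each $Y^j$ is the
realization of a simplicial subvariety. It is obtained from $Y^{j-1}$ by
attaching $X_\tau\times D_\tau$ along $X_\tau\times\del D_\tau$ for the
simplices $\tau$ of codimension $j$. The cohomology of
$(D_\tau,\del D_\tau)$ is $\QQ$, placed in degree $j$ and weight $0$. Hence
we have isomorphisms
\begin{equation}\label{eq:gr}
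H^q(Y^j,Y^{j-1})\simeq
\bigoplus_{\tau\in\cP,\ \codim\tau=j}H^{q-j}(X_\tau),
\end{equation}
which preserve the weights.

\begin{prop}\label{prop:local}
For $2\leq m\leq2n$, the restriction of $c_m(E)$ to $Y^m$ is the image of the
class in $H^{2m}(Y^m,Y^{m-1})$ whose components under \eqref{eq:gr} are the
$\gamma_\tau$, up to signs.
\end{prop}
\begin{proof}
For $y\in D$, let $\rho(y)$ be the simplex of $K$ whose interior contains
$y$. If $y\in D_\tau$, then $\rho(y)\supset\tau$. Hence
$V_{\rho(y)}\otimes\CC$ embeds canonically in the fiber of $E$ at every point
of $Y$ above $y$. Put $r=2n-m+1$. An \emph{adapted frame field} on a
subcomplex of $D^{m-1}$ is a continuous map which assigns to each point $y$
an $r$-tuple of linearly independent vectors of $V_{\rho(y)}\otimes\CC$.

Adapted frame fields exist, and any two are homotopic through adapted frame
fields. This follows by induction on the skeleta. Indeed, consider a simplex
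$\tau_0\subsetneq\dots\subsetneq\tau_p$ of $D^{m-1}$. We have
$\rho(y)=\tau_p$ in its interior and $\rho(y)\subset\tau_p$ on its boundary.
The extension problems therefore take place in the Stiefel manifold of
$r$-frames of $V_{\tau_p}\otimes\CC$. Since $\dim\tau_p\geq r+p$, this
manifold is $2p$-connected. The obstructions to existence and uniqueness lie
in its homotopy groups $\pi_{p-1}$ and $\pi_p$, so they vanish.

An adapted frame field on $D^{m-1}$ gives $r$ independent sections of $E$
over $Y^{m-1}$. The primary obstruction to extending them over $Y^m$ is a
class in $H^{2m}(Y^m,Y^{m-1})$ which maps to $c_m(E)$. Its component at a
simplex $\tau$ of codimension $m$ is the corresponding obstruction on
$X_\tau\times(D_\tau,\del D_\tau)$. By uniqueness up to homotopy, it can be
computed with any adapted frame field on $\del D_\tau$.

We use a fixed basis of $V_\tau$, followed by the radial vector $y-b_\tau$.
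The first $r-1$ sections extend independently over $X_\tau\times D_\tau$. So
the obstruction is the Euler class of the trivial bundle
$E_\tau/(V_\tau\otimes\CC)\simeq\CC^m$, relative to the radial section.
Modulo $V_\tau$, the vector $b_{\tau*\eta}-b_\tau$ is a positive multiple of
$b_\eta-o$. Thus, under the identification of $\del D_\tau$ with $|\lk\tau|$,
the radial section is homotopic to $\ev$ among nonvanishing sections. The
relative Euler class is, up to sign, the coboundary of the pull-back by
$\ev$ of the generator of $H^{2m-1}(\CC^m\setminus0)$. Under \eqref{eq:gr},
this is $\pm\gamma_\tau$.
\end{proof}

\subsection{Proof of the main theorem}
We may assume that $4k\leq2n$, and we put $m=2k$.

\begin{prop}\label{prop:vanish}
If no simplex of $\cP$ is contained in a coisotropic simplex of codimension
$k$, then $c_m(E)=0$ in $H^{2m}(Y)$.
\end{prop}
\begin{proof}
By (W4) and strictness, $c_m(E)$ belongs to $W_{2m}H^{2m}(Y)$, and it
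vanishes as soon as its image in $\Gr^W_{2m}$ does.

By \eqref{eq:gr}, the group $H^{2m}(Y,Y^m)$ is filtered by subquotients of
sums of groups $H^{2m-j}(X_\tau)$ with $j>m$. By (W1), its weights are at
most $2m-2$. Therefore the restriction map
$$
\Gr^W_{2m}H^{2m}(Y)\to\Gr^W_{2m}H^{2m}(Y^m)
$$
is injective. By Propositions~\ref{prop:local} and~\ref{prop:degree}, the
restriction of $c_m(E)$ to $Y^m$ belongs to $W_{2m-1}$. This proves the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $K'$ be the subcomplex formed by the coisotropic simplices of
codimension $k$ and their faces. The complement $|K|\setminus|K'|$
deformation retracts onto the union of the dual cells $D_\tau$ with
$\tau\notin K'$. A compact subset of this union lies in
$D=\bigcup_{\tau\in\cP}D_\tau$, for some finite upward closed set $\cP$
disjoint from $K'$. A rational cohomology class vanishes if it vanishes on
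all compact subsets. Since $p_k(M)=(-1)^kc_m(TM\otimes\CC)$, it is enough to
show that $c=c_m(h^*TM\otimes\CC)$ restricts to zero on $D$.

Consider the compact polyhedron
$$
\hat D=\bigcup_{\tau\in\cP}\tau\times D_\tau\subset|K|\times|K|,
$$
with its two projections $\pi_1$ and $\pi_2$. By \eqref{eq:delta}, the maps
$\delta_\tau\times\mathrm{id}$ glue to a continuous map $\hat D\to Y$, which
pulls $E$ back to $\pi_1^*h^*TM\otimes\CC$. Hence $\pi_1^*c=0$, by
Proposition~\ref{prop:vanish}.

If $(x,y)\in\hat D$, then $x$ and $y$ lie in a common simplex of $K$. Thus
$\pi_1$ and $\pi_2$ are homotopic as maps to $|K|$, and $\pi_2^*c=0$. The
fiber of $\pi_2:\hat D\to D$ over an interior point of the simplex
$\tau_0\subsetneq\dots\subsetneq\tau_p$ is $\tau_0$, which is contractible.
By the Vietoris--Begle theorem, $\pi_2^*:H^*(D)\to H^*(\hat D)$ is an
isomorphism. We conclude that $c|_D=0$.
\end{proof}

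\section{Sharpness and rigidity}

\subsection{Proof of Theorem~\ref{theo:sharp}}
A triangulation with no coisotropic simplex of codimension $k$ has none of
higher codimension. Hence (1) implies (2), by Theorem~\ref{theo:main}.
Conversely, assume that $P$ is not in the ideal generated by
$p_k,p_{k+1},\dots$ and put $r=k-1$. We construct an open symplectic
manifold for which (2) fails.

\subsubsection{A flat bundle}
By a \emph{fan}, we mean a decomposition of $\RR^2$ into finitely many
sectors at the origin, of angles less than $\pi$. Let $G(\Sigma)$ be the set
of homeomorphisms of $\RR^2$ that are linear, of determinant $1$, on each
sector of the fan $\Sigma$. The union $G$ of these sets is a group, which we
regard as discrete. Let $\chi\in H^2(BG)$ be the Euler class of its action on
the circle of rays. We use two known results.
\begin{itemize}
\item All the powers of $\chi$ are nonzero. Indeed, $G$ contains Thompson's
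group $T$, acting in the standard way on the circle, as the group of
piecewise linear automorphisms of $\ZZ^2$ (cf.~\cite{Us}). The powers of the
Euler class of $T$ are rationally nonzero, by Ghys and Sergiescu~\cite{GS}.
\item Let $H$ be the standard flat symplectic bundle over $B\Sp_{2g}(\ZZ)$,
with a compatible complex structure. By Borel~\cite{Bo}, the odd components
$\ch_1(H),\ch_3(H),\dots$ of its Chern character satisfy no polynomial
relation up to any given degree, provided $g$ is large.
\end{itemize}
Put $\Gamma=\Sp_{2g}(\ZZ)\times G^r$. Let $\xi$ be the sum of $H$ and of the
$r$ complex line bundles over $B\Gamma$ associated with the circle bundles of
the factors $G$. Their first Chern classes are denoted by
$\chi_1,\dots,\chi_r$.

The ring $\QQ[c_1,c_2,\dots]$ is freely generated by the $p_j$ and the
$\ch_{2j-1}$. Since $H$ is flat as a real bundle, $p_j(\xi)$ is the $j$-th
elementary symmetric function of $\chi_1^2,\dots,\chi_r^2$. Moreover,
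$\ch_{2j-1}(\xi)$ is the sum of $\ch_{2j-1}(H)$ and a polynomial in the
$\chi_a$. By the K\"unneth formula, $P(\xi)\neq0$ for large $g$.

This class is nonzero on some finite complex mapping to $B\Gamma$. Embedding
the complex in a Euclidean space, we get a finite union of open balls
$B=\bigcup U_i\subset\RR^d$ with a flat $\Gamma$-bundle for which
$P(\xi)\neq0$ in $H^*(B)$. Its transition functions are constants
$(h_{ij},g_{ij})\in\Sp_{2g}(\ZZ)\times G^r$.

\subsubsection{Reduction to rotations}
A family $A_q\in G$ is called \emph{smooth} if it lies in a single
$G(\Sigma)$ and $A_qz$ is smooth in $q$ for every $z$. This notion is
invariant under right multiplication by a fixed element of $G$, and under
left multiplication by a smooth family of rotations. The same terminology
applies to $G^r$.

\begin{lemma}\label{lemma:rot}
There are smooth families $A^i:U_i\to G^r$ and smooth maps
$\Theta^{ij}:U_i\cap U_j\to\SO(2)^r$ such that
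$A^i_q\,g_{ij}=\Theta^{ij}_qA^j_q$.
\end{lemma}
\begin{proof}
We treat each factor of $G^r$ separately. Every fan can be refined to a fan
$\Sigma$ with an odd number of rays. Let $z_a$ be generators of these rays, in
cyclic order. An element of $G(\Sigma)$ is determined, up to a rotation on the
left, by the lengths $l_a$ of the images of the $z_a$ and the angles
$\theta_a$ between consecutive images. The constraints are
$$
0<\theta_a<\pi,\qquad\sum\theta_a=2\pi,\qquad
l_al_{a+1}\sin\theta_a=\det(z_a,z_{a+1}).
$$
As the number of rays is odd, the last equations determine the $l_a$ as
smooth functions of the angles. Hence $\SO(2)\backslash G(\Sigma)$ is
smoothly parametrized by an open convex set.

We are looking for a smooth section of the flat bundle over $B$ with fiber
$\SO(2)\backslash G$. Cover $B$ by relatively closed sets $C_i\subset U_i$,
and suppose that a section is defined on a neighborhood of
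$C_1\cup\dots\cup C_{i-1}$. In the trivialization over $U_i$, it takes values
in one of the above convex sets. Interpolating with a constant by means of a
cut-off function, we obtain a section over $U_i$ which agrees with the given
one near $C_1\cup\dots\cup C_{i-1}$. After finitely many steps we have a
global section. We lift it to $G$ over each $U_i$ by requiring that $A^i_q$
preserve the positive horizontal ray.
\end{proof}

\subsubsection{The symplectic manifold}
Consider the charts $U_i\times\RR^d\times\RR^{2g}\times(\RR^2)^r$, with
coordinates $(q,p,y,z)$, the $1$-form
$$
\lambda=p\,dq+\tfrac12\omega(y,dy)+\tfrac12\omega(z,dz)
$$
and the constant symplectic form $d\lambda$. Gluing them by the maps
$(q,p,y,z)\mapsto(q,p,h_{ij}y,g_{ij}z)$ gives a piecewise linear manifold
$\cN$. For a smooth family $A_q\in G^r$, put
$$
\hat A(q,p,y,z)=\big(q,\ p-\tfrac12\omega(A_qz,\del_qA_qz),\ y,\ A_qz\big).
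$$
This is a homeomorphism. It is smooth on each of finitely many \emph{cells},
defined by restricting $z$ to a product of sectors. It is the only map of the
form $(q,p',y,A_qz)$ that preserves $\lambda$ on each cell, so the
construction is compatible with composition.

Gluing the same charts by $\hat\Theta^{ij}$, composed with $h_{ij}$ in the
variable $y$, therefore gives a smooth symplectic manifold $M$. By
Lemma~\ref{lemma:rot}, the maps $\hat A^i$ define a homeomorphism
$h:\cN\to M$. On every cell of every chart, $h$ is a smooth embedding and
pulls the symplectic form back to $d\lambda$. Along
$B=\{p=0,\ y=0,\ z=0\}$, the bundle $TM$ is the sum of $\xi$ and a trivial
bundle. Hence $P$ does not vanish on $M$.

\subsubsection{The triangulation}
Choose a locally finite triangulation of $\cN$ such that each simplex is a
linear simplex in a cell of some chart. Composed with $h$, it is a symplectic
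triangulation of $M$. It remains to remove the coisotropic simplices of
codimension $k$.

Write $x=(q,p,y)\in\RR^{2l}$, where $l=d+g$. The transition maps of $\cN$ act
separately on $x$ and $z$, and linearly on $x$. We may thus move the vertices
in the $x$-direction and extend the displacement linearly over the simplices.
If the displacement of each vertex is small enough, every simplex stays in its
cell, and we still have a triangulation by the stability of
triangulations~\cite[Chapter II]{Mu}.

A simplex $\rho$ of codimension $k=r+1$ has dimension $2l+r-1\geq2l$. It is
coisotropic if and only if
$$
\omega_\rho=x^*\omega+z^*\omega
$$
has rank $2l-2$. For fixed $z$, the condition
$\operatorname{rank}\omega_\rho\geq2l$ is Zariski open in the
$x$-coordinates of the vertices of $\rho$. It is not empty, since it holds
when $x:V_\rho\to\RR^{2l}$ is a large multiple of a surjective map. There are
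countably many simplices, so a generic small displacement satisfies all these
conditions. This completes the proof of Theorem~\ref{theo:sharp}.\qed

\subsection{Proof of Theorem~\ref{theo:rigid}}
The maps in question are determined by the images of the vertices. These
images satisfy polynomial equations, which say that the vertices on the
boundary of $|K|$ are fixed and that the determinant on each $d$-simplex is
$1$. Suppose that there are infinitely many solutions. Then the complex
solution set contains an affine curve. A branch at infinity of this curve
gives a solution $f$ over $\CC((t))$, with at least one coordinate outside
$O=\CC[[t]]$.

Let $A_\sigma\in\SL_d(\CC((t)))$ be the linear part of $f$ on the $d$-simplex
$\sigma$. We treat the exterior of $|K|$ as an additional cell $\infty$, with
$A_\infty=\mathrm{id}$. Put $\Lambda_\sigma=A_\sigma O^d$. Every vertex is
joined to the boundary by edges, so the matrices $A_\sigma$ do not all belong
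to $\SL_d(O)$. Hence the least integer $\mu$ such that all the
$t^\mu A_\sigma^{-1}$ have entries in $O$ is positive. For a standard basis
vector $v$, put
$$
u=t^\mu v,\qquad \xi_\sigma=(A_\sigma^{-1}u\bmod t)\in\CC^d .
$$
The vector $u$ belongs to every $\Lambda_\sigma$. We can choose $v$ so that
$\xi_{\sigma_0}\neq0$ for some $\sigma_0$. Put $\Lambda=\Lambda_{\sigma_0}$.
Then $u\notin t\Lambda$. Thus $\Lambda\neq\Lambda_\infty$, and there is an
$O$-linear form $\ell:\Lambda\to O$ with $\ell(u)=1$.

Let $\sigma$ and $\sigma'$ be two cells sharing a $(d-1)$-simplex, and let
$w_1,\dots,w_{d-1}$ be a basis of its direction. Since $A_\sigma$ and
$A_{\sigma'}$ agree on the $w_i$, the determinant
$$
\det(A_\sigma^{-1}u,w_1,\dots,w_{d-1})
=\det(u,A_\sigma w_1,\dots,A_\sigma w_{d-1})
$$
is the same for $\sigma$ and $\sigma'$. So $\xi_\sigma$ and $\xi_{\sigma'}$
have the same normal component along the common face. If this component is
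nonzero, the determinant is a unit of $O$. In that case
$u,A_\sigma w_1,\dots,A_\sigma w_{d-1}$ is a basis of both $\Lambda_\sigma$
and $\Lambda_{\sigma'}$, and these lattices are equal.

Let $\Omega$ be the union of the $d$-simplices that can be reached from
$\sigma_0$ by crossing $(d-1)$-faces, while staying among simplices with
$\Lambda_\sigma=\Lambda$. By the above, the piecewise constant vector field
$\xi$ has continuous normal components in $\Omega$ and is tangent to
$\del\Omega$. Fix a vertex $x_0$ of $\sigma_0$. Then $f-f(x_0)$ takes values
in $\Lambda$ on $\Omega$, so
$$
\psi=\ell\big(f-f(x_0)\big)\bmod t
$$
is a continuous complex valued function on $\Omega$, affine on each simplex.
It satisfies $d\psi(\xi_\sigma)=\ell(u)=1$. With $\mathbf n$ the outward unit
normal, the divergence theorem gives
$$
\operatorname{vol}\Omega
=\sum_{\sigma\subset\Omega}\int_\sigma d\psi(\xi_\sigma)
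=\sum_{\sigma\subset\Omega}\int_{\del\sigma}\psi\,(\xi_\sigma\cdot\mathbf n)=0 .
$$
This is impossible, since $\Omega$ contains $\sigma_0$.\qed

\end{document}
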